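\documentclass[10pt,letterpaper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{result}{Result}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Measuring photon correlations of any order with saturating photon number resolving detectors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how accurately the $n$th order correlation function $g(n)$ of a pulsed source can be measured with saturating detectors and variable attenuation. Suppose the detectors count up to $m$ photons between them and the photon number has an exponential tail bound. The least possible error after $N$ pulses is then of order $N^{-1/2}$ for $m>2n$, $N^{-1/2}\ln\ln N$ for $m=2n$, and $N^{-1/2}(\ln N)^{2n-m}$ for $m<2n$. Resolution thus sets no ceiling on the order, and a total resolution of $2n+1$ is necessary and sufficient for shot noise scaling. We also show that, under a non-degeneracy condition, two avalanche photodiodes with unknown efficiencies, overlapping peaks and nonlinear gain give every $g(n)$ without being calibrated, at the optimal rate for such detectors.
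\end{abstract}

\section{Introduction}

Glauber's normalized correlation functions $g(n)$ \cite{glauber} are a standard description of the photon statistics of light, largely because loss does not change them. The second order function is routinely obtained from a Hanbury Brown--Twiss (HBT) experiment \cite{hbt}. Higher orders are needed when multi-photon emission has to be bounded, as in the transmitter of a quantum key distribution system \cite{dynes18}.

The usual way to reach higher orders is to multiplex at least $n$ click detectors in space or time \cite{stevens,avenhaus,cheng}. Saturation biases such measurements \cite{clark}, and a fixed array confines the photon statistics only to intervals \cite{kumazawa,fiurasek25}. A recent direct estimator of $g(2)$ is exact for pulses with no more photons than there are channels. Otherwise it is biased, and loss is added to reduce the bias \cite{fiurasek26}. Variable attenuation has been used to reconstruct photon number distributions, assuming an on/off \cite{mogilevtsev,rossi} or a linear \cite{bondani} response. For an unknown response one can certify nonclassicality \cite{sperling}, but that method does not return the value of $g(n)$. To our knowledge, neither the best attainable accuracy for $g(n)$ nor the resolution needed to attain it has been determined.

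Dynes et al.\ \cite{dynes11} proposed replacing the array by two photon number resolving avalanche photodiodes (APDs). With discriminators at $k$ and $l$ photons, the normalized coincidence rate approximates
\begin{equation}\label{gamma}
\gamma(k+l)=\frac{g(k+l)}{g(k)\,g(l)} ,
\end{equation}
so that two detectors of resolution $r$ reach order $2r$. Their data agreed with theory only qualitatively, because the avalanche peaks overlap and the avalanche height is self-limiting. They suggested narrower peaks as the remedy.

In this paper we show that varying the attenuation during the measurement removes both the ceiling on the order and the need for narrow peaks. Result 1 gives the optimal error, up to a constant factor, for every order and every resolution. Result 2 recovers Eq.~(\ref{gamma}) exactly from detectors of unknown response. Result 3 shows that measurements at one attenuation are worse by a power of $N$, however they are analysed.

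Several tools are borrowed. Our unbiased estimator is related to the order statistic estimators used to count distinct elements in data streams \cite{giroire,beyer}. Varying the intensity to separate unknown photon number responses is the idea behind decoy states \cite{lo}. The choice of settings follows Elfving \cite{elfving}. Chebyshev polynomials play similar roles in zero-noise extrapolation \cite{krebsbach} and in statistical lower bounds \cite{wuyang}.

\section{Theory}

Let $\nu$ be the number of photons in a pulse that the detectors would absorb with no added attenuation, and let $p_\nu$ be its distribution. With $(\nu)_j=\nu(\nu-1)\cdots(\nu-j+1)$, put
\begin{equation}
G_j=\langle(\nu)_j\rangle ,\qquad g(n)=G_n/G_1^n .
\end{equation}
Loss cancels in this ratio, so it is the $g(n)$ of the source itself. The light need not be classical.

The pulse is divided among $D$ detectors, with $D=2$ for an HBT setup. Each photon is independently absorbed in detector $i$ with probability $x_i=\eta_is_i$. The relative efficiencies $\eta_i>0$ sum to one, and $s_i\in[0,1]$ is a known transmission. On absorbing $K_i$ photons, detector $i$ gives the output $y$ with probability $E_i(y|K_i)$. Pulses are independent and identically distributed. Given the $K_i$, the detectors act independently of each other and of earlier pulses.

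We call a detector \emph{saturating} if it has finitely many outputs and $E_i(y|j)$ is constant for $j\ge R$, for some $R\ge1$. The \emph{order} of an output is the least number of photons that can produce it. The \emph{resolution} $r_i$ is the largest order of any output, and $m=\sum_ir_i$ is the total resolution. An \emph{ideal counter} reports $\min(K_i,r_i)$, with $r_i=1$ for a click detector. If noise alone can produce every output, as it can when the peaks overlap, then $r_i=0$.

Moments cannot be bounded without an assumption on the tail of $p_\nu$ \cite{fiurasek25}. We fix $n\ge2$ and let $\mathcal S$ be the class of sources with
\begin{equation}\label{class}
\langle Z^\nu\rangle\le B,\qquad G_j\ge1/B\quad(1\le j\le\lceil n/2\rceil).
\end{equation}
Here $Z>1$ and $B$ are any constants for which some thermal source obeys these inequalities strictly. A protocol has \emph{error} $\delta$ if, for every source in $\mathcal S$, its estimate lies within $\delta$ of $g(n)$ with probability at least $3/4$. The symbols $\lesssim$ and $\gtrsim$ hide constants that depend only on $n$, $Z$, $B$ and the detectors, and $N$ is taken to be large. All our rates are expressed through
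\begin{equation}\label{L}
L_N(n,m)=\begin{cases}(\ln N)^{2n-m}, & m<2n,\\ \ln\ln N, & m=2n,\\ 1, & m>2n.\end{cases}
\end{equation}

We first need the threshold coincidence probabilities. Let $f(u)=\sum_\nu p_\nu(1-u)^\nu$ and $F_j=(-1)^jf^{(j)}$, so that $0\le F_j(u)\le F_j(0)=G_j$ on $[0,1]$. For thresholds $h=(h_1,\dots,h_D)\ne0$, write $|h|=\sum_ih_i$ and $I=\{i:h_i\ge1\}$. The probability that $K_i\ge h_i$ for all $i$ is
\begin{equation}\label{Ch}
C_h=\int F_{|h|}\Big(\sum_{i\in I}u_i\Big)\prod_{i\in I}\frac{u_i^{h_i-1}\,du_i}{(h_i-1)!},\qquad 0\le u_i\le x_i .
\end{equation}
To see this, represent the detectors by disjoint subintervals of $[0,1]$ of lengths $x_i$, and the photons by independent uniform points. Let $u_i$ be the offset of the $h_i$th point in interval $i$. For $\nu$ photons these offsets have the joint density $(\nu)_{|h|}(1-\sum u_i)^{\nu-|h|}\prod u_i^{h_i-1}/(h_i-1)!$. Averaging over $\nu$ gives Eq.~(\ref{Ch}). In particular,
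\begin{equation}\label{Cbound}
C_h\le G_{|h|}\prod_ix_i^{h_i}.
\end{equation}

For $\nu$ photons, every count probability is a polynomial of degree at most $\nu$ in the transmissions. The next lemma extracts information from such polynomials with little noise. We write $[s^j]P$ for the coefficient of $s^j$ in $P$.

\begin{lemma}
Let $j\ge1$, $0\le m\le2j$ and $d\ge2j$. Put $\ell(P)=[s^j]P$ if $m\le j$. If $m>j$, put $\ell(P)=\int_0^1WP\,ds$, where $|W(s)|\lesssim s^{-j-1}$. There are at most $d+2$ transmissions $s_a$ and real weights $w_a$ such that
\[
\ell(P)=\sum_aw_aP(s_a)
\]
for every polynomial $P$ of degree at most $d$ that is divisible by $s^m$. The sum $\Lambda=\sum_a|w_a|s_a^{m/2}$ satisfies $\Lambda\lesssim d^{2j-m}$ for $m<2j$ and $\Lambda\lesssim\ln d$ for $m=2j$.
\end{lemma}

\noindent\emph{Proof.} Give these polynomials the norm $\|P\|=\max_{[0,1]}|e_s(P)|$, where $e_s(P)=s^{-m/2}P(s)$, extended continuously to $s=0$. The dual unit ball is the convex hull of the compact set $\{\pm e_s\}$. By Carath\'eodory's theorem, $\ell/\|\ell\|$ is a convex combination of at most $d+2$ of these functionals. This gives weights with $\Lambda\le\|\ell\|$.

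To bound $\|\ell\|$, let $P=s^mU$ with $\|P\|\le1$. Markov's inequality \cite{borwein} states that $\max|U'|\le2d^2\max|U|$ on $[0,1]$. For $s\ge1/(4d^2)$ we have $|U|\le s^{-m/2}\le(2d)^m$. For smaller $s$, Markov's inequality gives $|U|\le(2d)^m+\frac12\max|U|$. Hence $\max|U|\le2(2d)^m$.

If $m\le j$, applying the inequality $j-m$ more times gives $|[s^j]P|\lesssim d^{2j-m}$. If $m>j$, then
\[
|\ell(P)|\lesssim d^m\int_0^{d^{-2}}s^{m-j-1}ds+\int_{d^{-2}}^1s^{m/2-j-1}ds ,
\]
which has the stated order. \hfill$\square$

\medskip
The weights can be found by linear programming, and they define a measurement as follows. Consider an event whose probability $P_\nu(s)$ for $\nu$ photons satisfies $P_\nu(s)\le\nu^ms^m$ and $|\ell(P_\nu)|\lesssim\nu^{j+m}$. For each pulse, choose the transmission $s_a$ with probability $|w_a|s_a^{m/2}/\Lambda$. Record the score $\Lambda\,\mathrm{sgn}(w_a)s_a^{-m/2}$ if the event occurs, and zero otherwise.

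The mean score is $\sum_aw_a\langle P_\nu(s_a)\rangle$, and the mean square score is at most $\Lambda^2\langle\nu^m\rangle$. As an estimate of $\langle\ell(P_\nu)\rangle$, the score has no bias from pulses with $\nu\le d$. By Eq.~(\ref{class}), the remaining pulses contribute a bias of at most a constant times
\[
(1+\Lambda)\sum_{\nu>d}p_\nu\nu^{j+m}\lesssim(1+\Lambda)Z^{-d/2}.
\]
We take $d=\lceil\ln N/\ln Z\rceil$. The average of $N$ scores then estimates $\langle\ell(P_\nu)\rangle$ with
\begin{equation}\label{rms}
\text{root mean square error}\;\lesssim\;(1+\Lambda)/\sqrt N\;\lesssim\;L_N(j,m)/\sqrt N .
\end{equation}

\section{Photon number resolution required for a given order}

\begin{result}
Let the detectors have total resolution $m$.

(a) For ideal counters with known $\eta_i$, one attenuator placed before the beamsplitter suffices to measure $g(n)$ with error $\lesssim L_N(n,m)/\sqrt N$.

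(b) If in addition $m>2n$, then $G_1$ and $G_n$ have exactly unbiased single pulse estimators, with finite variance for every source with $G_{2n+1}<\infty$.

(c) For any saturating detectors, every protocol has error $\gtrsim L_N(n,m)/\sqrt N$. This holds even if the responses are known and the $x_i$ are chosen adaptively, subject only to $\sum_ix_i\le1$.
\end{result}

For example, the optimal error in $g(2)$ with two, three, four and five click detectors is of order $N^{-1/2}$ times $(\ln N)^2$, $\ln N$, $\ln\ln N$ and $1$, respectively. Two counters of resolution $r$ measure every order, and they achieve shot noise scaling exactly when $n<r$.

The mechanism is easiest to see for a single counter with $m>n$. In that case
\begin{equation}\label{single}
G_n=\big\langle(\min\{K,m-1\})_n\big\rangle_{s=1}+n\,(m-1)_n\int_0^1\frac{\Pr_s(K\ge m)}{s^{n+1}}\,ds .
\end{equation}
For $\nu<m$ the integral vanishes and the identity is immediate. For $\nu\ge m$, Eq.~(\ref{Ch}) shows that $\Pr_s(K\ge m)$ is the distribution function of a beta variable $X$ with parameters $m$ and $\nu-m+1$. The right side is then $(m-1)_n\langle X^{-n}\rangle=(\nu)_n$. Thus the integral restores exactly what saturation removes. The counting noise in its integrand scales as $s^{m/2-n-1}$, which is integrable precisely when $m>2n$.

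\paragraph{Proof of (a) and (b).}
Set every $s_i$ equal to $s$. Then $f(s)$ is the probability that no detector fires. Let $C(s)$ be the probability that all the counters are saturated, given by Eq.~(\ref{Ch}) with $h_i=r_i$. We estimate $G_j$ for $j=1$ and $j=n$, using a fixed fraction of the pulses for each quantity measured.

Suppose first that $m\le j$. Expanding $F_m$ about zero in Eq.~(\ref{Ch}) gives
\[
[s^j]C=\frac{(-1)^{j-m}G_j}{(j-m)!}\int\Big(\sum_iu_i\Big)^{j-m}\prod_i\frac{u_i^{r_i-1}\,du_i}{(r_i-1)!},\qquad 0\le u_i\le\eta_i .
\]
This is a known nonzero multiple of $G_j$, so Eq.~(\ref{rms}) applies.

Now suppose that $m>j$. Fix a smooth function $\chi$ equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. Put $V(s)=s^{-j}\chi(s)$ and $W=-V'$. We work with a fixed photon number, so that $f$ is a polynomial and $C(s)=O(s^m)$.

Insert Eq.~(\ref{Ch}) into $\int_0^1WC\,ds$. The integration over $s$ produces the factor $V(\max_iu_i/\eta_i)$. Substitute $u_i=v\theta_i$ with $\sum_i\theta_i=1$, and let $\lambda(\theta)=\max_i\theta_i/\eta_i$, which lies between $1$ and $1/\min_i\eta_i$. We obtain
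\[
\int_0^1WC\,ds=\int_0^1\kappa(v)F_m(v)\,dv,\qquad
\kappa(v)=v^{m-j-1}\int\lambda^{-j}\chi(v\lambda)\,d\pi ,
\]
where $d\pi=\prod_i[\theta_i^{r_i-1}/(r_i-1)!]\,d\theta$ is a finite positive measure on the simplex. The function $\kappa$ is smooth, vanishes for $v\ge1$, and is a positive multiple of $v^{m-j-1}$ near zero. Integrating by parts $m$ times therefore leaves just one boundary term, $\kappa^{(m-j-1)}(0)F_j(0)$. With $A=\kappa^{(m-j-1)}(0)>0$,
\begin{equation}\label{identity}
A\,G_j=\int_0^1W(s)C(s)\,ds-\int_0^1\kappa^{(m)}(s)f(s)\,ds .
\end{equation}
Since $C(s)\le G_{j+1}s^{j+1}$, this identity can be averaged over any source with $G_{j+1}<\infty$.

If $j<m\le2j$, we estimate the first integral by Eq.~(\ref{rms}). The second is the mean of a bounded score with $s$ drawn uniformly.

If $m>2j$, draw $s$ from the density $1/(2\sqrt s)$. Record $2\sqrt s\,W(s)/A$ if all counters saturate, $-2\sqrt s\,\kappa^{(m)}(s)/A$ if none fires, and zero otherwise. By Eq.~(\ref{identity}) the mean score is exactly $G_j$. Saturation requires at least $2j+1$ absorbed photons, so $C(s)\le G_{2j+1}s^{2j+1}$. The mean square score is therefore
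\[
\lesssim\;1+G_{2j+1}\int_0^1s^{1/2}\,s^{-2j-2}\,s^{2j+1}\,ds=1+2G_{2j+1},
\]
which proves (b).

In every case $G_j$ is obtained with root mean square error $\lesssim L_N(j,m)/\sqrt N$, and $L_N(1,m)\lesssim L_N(n,m)$. On $\mathcal S$, the moment $G_n$ is bounded and $G_1\ge1/B$. Chebyshev's inequality applied to the two estimates now gives (a). \hfill$\square$

\paragraph{Proof of (c).}
We construct two sources that differ in $g(n)$ but give nearly the same data. The first is a thermal source $p_\nu=(1-\rho)\rho^\nu$ obeying Eq.~(\ref{class}) strictly. The second has $f$ replaced by $f+\epsilon Q$, where $Q$ is a polynomial with a zero of order $n$ at the origin. The normalization and $G_1,\dots,G_{n-1}$ are then unchanged, while $g(n)$ shifts by $\epsilon|Q^{(n)}(0)|/G_1^n$. Writing $Q=\sum_\nu q_\nu(1-u)^\nu$, the second source is a probability distribution in $\mathcal S$ whenever
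\begin{equation}\label{admissible}
\epsilon\sum_\nu|q_\nu|(Z/\rho)^\nu
\end{equation}
is below a small constant.

Let $\Pi(y)$ be the probability of the joint output $y$ for the thermal source, and let $\delta\Pi(y)$ be its change. Suppose that at every setting
\begin{equation}\label{chi}
\sum_y\frac{\delta\Pi(y)^2}{\Pi(y)}\le\frac1{4N}.
\end{equation}
The left side bounds the relative entropy per pulse. By the chain rule, the relative entropy of the whole record is at most $1/4$, even for adaptive settings. By Pinsker's inequality the total variation distance is then below $1/2$ \cite{tsybakov}. Hence no protocol has an error below half the shift in $g(n)$.

Let $T_d$ be the Chebyshev polynomial of degree $d$, put $M=n+D(R+1)$, and define
\[
J_d(u)=\frac{1-T_d(1-2u)}{2d^2u},\qquad Q_d(u)=u^nJ_d(u)^M .
\]
Then $J_d(0)=1$ and $Q_d^{(n)}(0)=n!$. We need two bounds on $Q_d$.

First, the Chebyshev recurrence gives $|T_d(w)|\le(2|w|+1)^d$, so $|J_d(z)|\le11^d$ for $|z|\le2$. Cauchy's estimate gives $|q_\nu|\le2^n11^{Md}$. As the degree is at most $n+Md$, the quantity (\ref{admissible}) is at most $\epsilon e^{c_1d}$ for a constant $c_1$.

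Second, Markov's inequality gives $|T_d^{(i)}|\le d^{2i}$ on $[-1,1]$. By Taylor expansion, $|T_d(1-2z)|\le e^2$ for complex $z$ within $d^{-2}$ of $[0,1]$. For such $z$ we get $|J_d(z)|\lesssim(1+d^2|z|)^{-1}$, using the maximum principle when $|z|\le d^{-2}$. Cauchy's estimate on circles of radius $d^{-2}$ now yields
\begin{equation}\label{deriv}
|Q_d^{(j)}(u)|\lesssim d^{2j-2n}(1+d^2u)^{-D(R+1)},\qquad 0\le u\le1,\quad j\le DR .
\end{equation}

Fix a joint output $y$ whose components have orders $o_i$, so that $|o|=\sum_io_i\le m$. For thermal light of mean $\mu$, the probability that $K_i=o_i$ for all $i$ is
\[
\frac{|o|!}{\prod_io_i!}\,\frac{\prod_i(\mu x_i)^{o_i}}{(1+\mu\sum_ix_i)^{|o|+1}} .
\]
Hence $\Pi(y)\gtrsim\prod_ix_i^{o_i}$. Outputs for which this product vanishes are impossible for both sources and can be ignored.

Each response $E_i(y_i|K_i)$ is a linear combination of the step functions $1\{K_i\ge h_i\}$ with $o_i\le h_i\le R$. So $\Pi(y)$ is a fixed linear combination of the corresponding $C_h$, where $C_0=1$. Equation (\ref{Ch}) is linear in $f$. For $Q=Q_d$, Eq.~(\ref{deriv}) therefore gives
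\begin{align*}
|\delta C_h|&\lesssim\epsilon\,d^{2|h|-2n}\prod_{i\in I}\int_0^{x_i}\frac{u^{h_i-1}\,du}{(1+d^2u)^{R+1}}\\
&\lesssim\epsilon\,d^{-2n}\prod_i\min(d^2x_i,1)^{h_i}
\le\epsilon\,d^{-2n}\prod_i\min(d^2x_i,1)^{o_i}.
\end{align*}
With $\omega(v)=\min(v^{1/2},v^{-1/2})\le1$, we conclude that
\begin{equation}\label{key}
\frac{|\delta\Pi(y)|}{\sqrt{\Pi(y)}}\lesssim\epsilon\,d^{|o|-2n}\prod_i\omega(d^2x_i)^{o_i}.
\end{equation}

Let $d_*=\lfloor\ln N/(4c_1)\rfloor$, so that $e^{c_1d_*}\le N^{1/4}$, and let $c$ be a small constant. There are three cases.
\begin{itemize}
\item For $m<2n$, take $Q=Q_{d_*}$ and $\epsilon=c\,d_*^{2n-m}/\sqrt N$.
\item For $m>2n$, take $Q=Q_1$ and $\epsilon=c/\sqrt N$.
\item For $m=2n$, take $\epsilon=c/\sqrt N$ and $Q=\sum_aQ_{2^a}$, summed over $1\le2^a\le d_*$. Then $Q^{(n)}(0)\gtrsim\ln\ln N$. The sum of the bounds (\ref{key}) is still $\lesssim\epsilon$. For $|o|<2n$ it is dominated by a geometric series. For $|o|=2n$ some $o_i$ is positive, and $\sum_a\omega(4^ax_i)\le4$.
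\end{itemize}
In each case the quantity (\ref{admissible}) tends to zero, Eq.~(\ref{chi}) holds, and the shift in $g(n)$ is $\gtrsim L_N(n,m)/\sqrt N$. \hfill$\square$

\section{Higher order correlations with uncalibrated avalanche photodiodes}

We now return to two APDs and drop the assumption that they are ideal or known. Their responses may include dark counts, overlapping peaks and any nonlinearity of the gain, and they need not saturate. The two arms have separate transmissions $s$ and $t$.

Choose a discriminator window on each APD. Let $\varphi(K)$ and $\psi(K)$ be the unknown probabilities that these windows fire when $K$ photons are absorbed. Newton's formula gives
\[
\varphi(K)=\sum_j\frac{\Delta^j\varphi(0)}{j!}\,(K)_j,\qquad
\Delta^j\varphi(0)=\sum_{i=0}^j(-1)^{j-i}\binom ji\varphi(i),
\]
and likewise for $\psi$. For $\nu$ photons, $(K_1)_k(K_2)_l$ has mean $(\nu)_{k+l}(\eta_1s)^k(\eta_2t)^l$. Put $a_k=\eta_1^k\Delta^k\varphi(0)/k!$ and $b_l=\eta_2^l\Delta^l\psi(0)/l!$. The singles probabilities $S_1(s)$, $S_2(t)$ and the coincidence probability $C(s,t)$ then have the Taylor coefficients
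\begin{equation}\label{coeff}
[s^k]S_1=a_kG_k,\qquad[t^l]S_2=b_lG_l,\qquad[s^kt^l]C=a_kb_lG_{k+l}.
\end{equation}
Whenever the two singles coefficients are nonzero, every property of the detectors cancels in the ratio
\begin{equation}\label{exact}
\gamma(k+l)=\frac{[s^kt^l]C}{[s^k]S_1\;[t^l]S_2}.
\end{equation}
The raw ratio $C/(S_1S_2)$ used in Ref.~\cite{dynes11} behaves differently. For sharp thresholds at $k$ and $l$ photons it tends to $\gamma(k+l)$ as $s,t\to0$. If both windows can fire in the dark, it tends to $1$.

We say that a window \emph{responds at order $j$} if $\Delta^j\varphi(0)\ne0$. Some threshold on the avalanche height does so unless the $j$-photon height distribution equals one particular linear combination of the lower ones. For a sharp threshold at $r\ge1$ photons, $\Delta^j\varphi(0)=(-1)^{j-r}\binom{j-1}{r-1}$, which is nonzero for all $j\ge r$. By Eq.~(\ref{coeff}), the condition can be checked from the singles rates alone.

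\begin{result}
Let $k=\lceil n/2\rceil$, $l=\lfloor n/2\rfloor$ and $0\le r\le l$. Suppose that for each $j\le k$ we are given a window on each detector that responds at order $j$. Suppose also that the order $k$ window on the first detector and the order $l$ window on the second cannot fire on fewer than $r$ photons; for $r=0$ this is no restriction. Then $g(n)$ can be measured with error
\[
\lesssim(\ln N)^{2n-2r}/\sqrt N
\]
by a protocol that uses no other knowledge of the responses or efficiencies. If both detectors are saturating with resolution $r$, no protocol improves on this rate, even with a complete calibration.
\end{result}

\noindent\emph{Proof.} For $\nu$ photons, the coincidence probability $C_\nu(s,t)$ of the two stated windows is a polynomial of degree at most $\nu$. By Eq.~(\ref{Cbound}) it is at most $\nu^{2r}s^rt^r$, so it is divisible by $s^rt^r$. By Eq.~(\ref{coeff}), $|[s^kt^l]C_\nu|\lesssim\nu^n$.

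Apply Lemma 1 with $m=r$, taking $j=k$ for $s$ and $j=l$ for $t$. The product of the two sets of weights extracts $[s^kt^l]C_\nu$ exactly for all $\nu\le d$. Draw $s$ and $t$ independently as in Section 2, and record the product of the two scores when a coincidence occurs. The argument leading to Eq.~(\ref{rms}) applies with
\[
\Lambda\lesssim d^{2k-r}d^{2l-r}=d^{2n-2r}.
\]
This gives the numerator of Eq.~(\ref{exact}) to the stated accuracy. The singles coefficients follow from Eq.~(\ref{rms}) with errors $\lesssim(\ln N)^{2k}/\sqrt N$. They are bounded away from zero on $\mathcal S$ by Eqs.~(\ref{class}) and (\ref{coeff}).

It remains to find $g(k)$ and $g(l)$ in $g(n)=\gamma(k+l)g(k)g(l)$. Start from $g(1)=1$. For $j=2,\dots,k$, repeat the construction with $r=0$ and the split $j=\lceil j/2\rceil+\lfloor j/2\rfloor$. By induction, each $g(j)$ is obtained with error $\lesssim(\ln N)^{2k}/\sqrt N$, and $2k=2n-2l\le2n-2r$. The number of quantities measured depends only on $n$. Sharing the pulses equally among them and applying Chebyshev's inequality proves the upper bound. Optimality is Result 1(c) with $m=2r$. \hfill$\square$

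\medskip
For saturating APDs with overlapping peaks, $r=0$. Result 2 then gives the error $(\ln N)^{2n}/\sqrt N$, and calibration could improve only the constant. We can compare this with the existing practice of measuring at fixed attenuation.

\begin{result}
Consider any saturating detectors with known responses. If the settings come from a finite list independent of $N$, the error does not tend to zero. If one common transmission $s$ is used for all pulses, then for some $\alpha>0$ the error is $\gtrsim N^{-1/2+\alpha}$, however $s$ depends on $N$.
\end{result}

\noindent\emph{Proof.} We perturb the thermal source as in Section 3. Write $1\{K_i\ge h\}=1-\sum_{j<h}1\{K_i=j\}$. Each output probability becomes a linear combination of the quantities
\[
\Pr(K_i=j_i\text{ for }i\in I)=F_{|j|}\Big(\sum_{i\in I}x_i\Big)\prod_{i\in I}\frac{x_i^{j_i}}{j_i!},
\]
where $I$ is a subset of the detectors and $|j|\le DR$. Take $Q=u^n\prod_w(1-u/w)^{DR+1}$, with $w$ running over the nonzero subset sums of the $x_i$ at all the settings used. This leaves every output probability unchanged but shifts $g(n)$, which proves the first statement.

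For one common $s>0$, this $Q$ has fixed degree and coefficients $\lesssim s^{-a}$ for a constant $a>0$. The error is therefore $\gtrsim s^a$. Next take $Q=u^n$. By Eq.~(\ref{Ch}), $\delta C_h$ vanishes for $|h|>n$ and is $\lesssim\epsilon s^n$ in magnitude otherwise. The affected outputs have $|o|\le n$, and so $\Pi(y)\gtrsim s^n$. The left side of Eq.~(\ref{chi}) is thus $\lesssim\epsilon^2s^n$, and the error is $\gtrsim\min\{1,(Ns^n)^{-1/2}\}$. For every $s$, one of these two bounds is $\gtrsim N^{-a/(2a+n)}$. \hfill$\square$

\medskip
These results have limits. They fix the dependence of the error on $N$, but the constants have not been optimized. The upper bounds grow quickly with $n$, and those of Result 2 also grow as $|a_j|$ or $|b_j|$ becomes small. The transmissions must be known, and the model excludes afterpulsing and cross-talk between the detectors. For $n<m$ we have attained the lower bound only with ideal counters. We report no experiment or simulation.

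\section{Conclusion}

We have found the optimal rate at which $g(n)$ can be measured with saturating photon counters. With variable attenuation, any resolution gives access to every order. A total resolution of $2n+1$ gives shot noise scaling and unbiased moments, and each unit of resolution below $2n$ costs one factor of $\ln N$. For the two-APD arrangement of Dynes et al., the higher order coincidence is exactly a ratio of Taylor coefficients of the count rates. It can therefore be measured quantitatively without narrowing the avalanche peaks or calibrating the detectors.

\end{document}
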